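\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of the explicit formula for the BO hierarchy]
{A Short Proof of the Explicit Formula for the Benjamin--Ono Hierarchy
and of its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'erard and He obtained an explicit formula for every flow of the
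Benjamin--Ono hierarchy on the line, and used it to classify the traveling
waves and to compute the zero-dispersion limit. We give short,
self-contained proofs of these three theorems under the original hypotheses.
The common idea is to read the solution off the rank-one part of the
commutator of the position operator with the Lax operator. Traveling waves
are then found from a virial identity and a first-order ODE, without long-time
asymptotics. The zero-dispersion limit is found by taking one trace, without
rational approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Benjamin--Ono (BO) equation \cite{Ben,Ono},
\[
\partial_tu=\partial_x(|D|u-u^2),\qquad u=u(t,x)\in\R,
\]
describes long internal waves in a deep stratified fluid. It is completely
integrable, and its conservation laws $E_n$ generate the BO hierarchy
\begin{equation}\label{hier}
\partial_tu=\partial_x\nabla E_n(u),\qquad u(0)=u_0,
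\end{equation}
in which BO is the case $n=1$. G\'erard \cite{G1} discovered a formula for
the solutions of BO in terms of their initial data; its consequences are
surveyed in \cite{GGM}. Killip, Laurens and Vi\c{s}an \cite{KLV} extended it
to the hierarchy by means of the generating function of the $E_n$. G\'erard
and He \cite{GH} then proved it for each equation \eqref{hier}, and applied it
to traveling waves and to the zero-dispersion limit.

The purpose of this paper is to simplify the proofs of the three theorems
of \cite{GH}. We state them below, and explain after each one what is
borrowed and what is different. The proofs use only standard functional
analysis; every fact about BO that we need is proved here.

\subsection{Notation}
We fix an integer $n\ge1$ and a real number $s>n+\frac12$. (The flow of
$E_0$ consists of translations.) We write
$\hat f(\xi)=\int e^{-ix\xi}f\,dx$, $\la f,g\ra=\int f\bar g\,dx$,
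$\|f\|=\|f\|_{L^2}$ and $D=-i\partial_x$. Let $\Pi$ be the orthogonal
projector onto the Hardy space
$L^2_+=\{f\in L^2(\R):\hat f=0\text{ on }(-\infty,0)\}$, whose elements
extend holomorphically to $\C_+=\{\im z>0\}$. We denote by $H^\sigma_+$ and
$H^\sigma_r$ the subspaces of $H^\sigma(\R)$ of elements with nonnegative
frequencies and of real valued elements. The Toeplitz operator of symbol $b$
is $T_bf=\Pi(bf)$. For $u\in H^s_r$, the Lax operator and the Hamiltonian are
\[
L_u=D-T_u,\qquad E_n(u)=\la L_u^n\Pi u,\Pi u\ra .
\]
The operator $L_u$ is selfadjoint on $L^2_+$, with form domain $H^{1/2}_+$.
Since $T_u$ is bounded on $H^k_+$ for $0\le k\le n$, an induction gives
$\Dom(L_u^k)=H^k_+$ for $k\le n+1$. The graph norm is equivalent to the $H^k$
norm, uniformly for $u$ bounded in $H^s$.

The closed operator $X^*$ and the linear forms $I_+$ and $\ell$ are defined on
$\Dom(X^*)=\{f\in L^2_+:\hat f\in H^1(0,\infty)\}$ by
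\[
\widehat{X^*f}=i\partial_\xi\hat f\ \text{ on }(0,\infty),\qquad
I_+(f)=\hat f(0^+),\qquad \ell=\frac1{2i\pi}I_+ .
\]
Finally, we set $\cD=\Dom(X^*)\cap H^n_+$.

\subsection{The explicit formula}

\begin{theorem}[\cite{GH}]\label{thm1}
Let $u\in C(\R,H^s_r)$ solve \eqref{hier}. Then
$u=\Pi u+\overline{\Pi u}$ and, for $t\in\R$ and $z\in\C_+$,
\begin{equation}\label{formula}
\Pi u(t,z)=\frac1{2i\pi}\,
I_+\Big[\big(X^*-(n+1)tL_{u_0}^n-z\big)^{-1}\Pi u_0\Big].
\end{equation}
More precisely, the closure of $X^*-(n+1)tL_{u_0}^n:\cD\to L^2_+$ has no
spectrum in $\C_+$, and the vector in brackets belongs to $\cD$.
\end{theorem}

\begin{remark}
The proofs in \cite{G1,GH} follow four objects along the flow: $L_u$, $X^*$,
$\Pi u$, and a family of vectors approximating $I_+$. We keep their idea of
conjugating $L_u$ and $X^*$ by the same unitary operator, and observe that
nothing more is needed. Indeed, the imaginary part of $X^*$ determines $I_+$
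up to a phase, and the commutator $[X^*,L_u]$ then determines $\Pi u$.
Rank-one commutators play a similar role in the solution of the
Calogero--Moser system \cite{KKS}. We also dispense with the generating
function and its expansion: the Lax pair comes from a finite telescoping sum.
\end{remark}

\subsection{Classification of traveling waves}
For $n=1$, the next result is due to Amick and Toland \cite{AT}; see also
\cite{G3}.

\begin{theorem}[\cite{GH}]\label{thm2}
Let $u_0\in H^s_r\setminus\{0\}$ and $c\in\R$. Then $u_0(x-ct)$ solves
\eqref{hier} if and only if there is $p\in\C_+$, necessarily unique, such
that
\[
u_0(x)=\frac{2\im p}{|x+p|^2},\qquad
c=(-1)^{n+1}\frac{n+1}{(2\im p)^n}.
\]
\end{theorem}

\begin{remark}
In \cite{GH} this is deduced from the limit of \eqref{formula} as
$t\to\infty$. That requires a density lemma and the invariance of
$\Dom(X^*)$ under the resolvent of $L_{u_0}$. We use instead a virial
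identity at a single time. It is akin to the virial identities of
\cite{KLV}, and needs no spatial decay. As in \cite{AT}, the last step is a
complex ODE.
\end{remark}

\subsection{Zero dispersion limit}
For $\varepsilon>0$, consider
\begin{equation}\label{hiereps}
\partial_tu^\varepsilon=\partial_x\nabla E_n^\varepsilon(u^\varepsilon),
\quad u^\varepsilon(0)=u_0,\qquad
E_n^\varepsilon(u)=\la(\varepsilon D-T_u)^n\Pi u,\Pi u\ra .
\end{equation}
The alternating sum below was found by Miller and Xu \cite{MX1,MX2} for
special data, and established for general data by G\'erard \cite{G2} when
$n=1$. As in \cite{GH}, the solutions are taken as given.

\begin{theorem}[\cite{GH}]\label{thm3}
Let $u^\varepsilon\in C(\R,H^s_r)$ solve \eqref{hiereps}, let $t\in\R$, and
set
\[
F(y)=y-(-1)^n(n+1)t\,u_0(y)^n .
\]
As $\varepsilon\to0$, $u^\varepsilon(t)$ converges weakly in $L^2(\R)$ to a
function $ZD[u_0](t)$. The critical values of $F$ form a compact null set.
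On each component $\Omega$ of its complement, the equation $F(y)=x$ has a
constant odd number of solutions $y_0(x)<\dots<y_{2N}(x)$, all simple, and
\begin{equation}\label{alt}
ZD[u_0](t,x)=\sum_{k=0}^{2N}(-1)^ku_0(y_k(x))
\qquad\text{for a.e. }x\in\Omega .
\end{equation}
\end{theorem}

\begin{remark}
The proofs in \cite{G2,GH} take $u_0$ rational, locate the complex roots of
$F(y)=z$, evaluate Cauchy or Vandermonde determinants, and conclude by
density. For $n=1$, related Toeplitz identities appear in the work of Chen
\cite{Chen}, and M{\ae}hlen \cite{Mae} treats the circle by means of Raney's
lemma. We observe that the $z$-derivative of the limit of \eqref{formula} is
the trace of a commutator. The classical formula of Helton--Howe and
Berger--Shaw \cite{HH,BS} evaluates it directly, for all $n$ and all $u_0$.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:lax} contains two commutator identities, from which
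Theorem~\ref{thm1} is deduced in Section~\ref{sec:formula}.
Sections~\ref{sec:tw} and~\ref{sec:zd} are independent of each other and
prove Theorems~\ref{thm2} and~\ref{thm3}. The Appendix recalls the proof of
the trace formula.

\section{The Lax operator}\label{sec:lax}

Let $u\in H^s_r$ and $L=L_u$. The expression $Lf=Df-\Pi(uf)$ also makes sense
for constant $f$, so we may define
\[
e_0=1,\qquad e_j=L^j1=-L^{j-1}\Pi u\in H^{s+1-j}_+\quad(1\le j\le n+1).
\]
Differentiating each factor of $E_n$ in a real direction $v$ gives
\[
dE_n(u)v=2\operatorname{Re}\la v,L^n\Pi u\ra
-\sum_{j+k=n-1}\la vL^j\Pi u,L^k\Pi u\ra .
\]
This proves the first of the following formulae; the other two are
definitions:
\[
\nabla E_n(u)=-\sum_{j+k=n+1}e_j\bar e_k,\qquad
B_u=-i\sum_{j+k=n+1}T_{e_j}T_{\bar e_k},\qquad P_u=B_u+iL^{n+1}.
\]
Here $j,k\ge0$. The symbols $e_1,\dots,e_{n+1}$ and $\nabla E_n(u)$ are
continuous functions of $u$ with values in $H^{s-n}$, and $s-n>\frac12$.
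Hence their Toeplitz operators, and those of their conjugates, are bounded on
$H^\sigma_+$ for $|\sigma|\le\frac12$ and depend continuously on $u$.
Moreover $B_u^*=-B_u$.

Up to notation, the two lemmas of this section are in \cite{GH}, where they
are extracted from Sun's Lax pair for the generating function \cite{Sun}; see
also \cite{KLV}. We prove them directly.

\begin{lemma}\label{lem:lax}
We have $[B_u,L]=-[\partial_x,T_{\nabla E_n(u)}]$ as operators from
$H^{1/2}_+$ to $H^{-1/2}_+$.
\end{lemma}

\begin{proof}
By continuity we may assume $u\in\bigcap_kH^k$. Then $L$ acts on
$\cA=\C\oplus\bigcap_kH^k_+$, and $e_j\in\cA$ is defined for all $j$.
Recall that $T_aT_b=T_{ab}$ if $\bar a\in\cA$ or $b\in\cA$. Together with the
Leibniz rule, this gives, for $f,g\in\cA$,
\begin{align*}
[L,T_fT_{\bar g}]
&=T_{(D-u)f}T_{\bar g}-T_fT_{\overline{(D-u)g}}\\
&=T_{D(f\bar g)}-\Gamma\big((D-u)f,g\big)+\Gamma\big(f,(D-u)g\big),
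\end{align*}
where $\Gamma(a,b)=T_{a\bar b}-T_aT_{\bar b}$. Now $\Gamma(a,b)=0$ if
$\bar a$ or $\bar b$ belongs to $\cA$, and the conjugate of
$Lf-(D-u)f=(1-\Pi)(uf)$ belongs to $\cA$. So we may replace $D-u$ by $L$ in
the last line. In particular,
\[
[L,T_{e_j}T_{\bar e_k}]
=T_{D(e_j\bar e_k)}-\Gamma(e_{j+1},e_k)+\Gamma(e_j,e_{k+1}).
\]
Sum over $j+k=n+1$. The $\Gamma$ terms telescope to
$\Gamma(1,e_{n+2})-\Gamma(e_{n+2},1)=0$, and multiplying by $i$ gives the
lemma.
\end{proof}

We next recall some elementary properties of $X^*$ (compare \cite{Sun,G1}).
For $f\in\Dom(X^*)$, integrating $\partial_\xi|\hat f|^2$ gives
\begin{equation}\label{im}
\im\la X^*f,f\ra=-\pi|\ell(f)|^2 .
\end{equation}
Let $b\in L^2\cap L^\infty$. Differentiating $\hat b*\hat f$, where $\hat f$
has the jump $I_+(f)$ at the origin, we see that $T_bf\in\Dom(X^*)$ and
\begin{equation}\label{XT}
[X^*,T_b]f=-\ell(f)\Pi b,\qquad \ell(T_bf)=\frac1{2i\pi}\int bf\,dx .
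\end{equation}
Consequently, if $f$ and $X^*f$ belong to $H^1_+$, then $Lf\in\Dom(X^*)$ and
\begin{equation}\label{XL}
[X^*,L]f=if+\ell(f)\Pi u,\qquad \ell(Lf)=\frac1{2i\pi}\la f,e_1\ra .
\end{equation}
For $z\in\C_+$, the resolvent $R_z=(X^*-z)^{-1}$ is given by
$\widehat{R_zf}(\xi)=i\int_0^\infty e^{iz\eta}\hat f(\xi+\eta)\,d\eta$. It
therefore preserves $H^k_+$ for $k\ge0$, and
\begin{equation}\label{res}
R_z=T_{1/(x-z)},\qquad \ell(R_zf)=f(z)\quad(f\in L^2_+).
\end{equation}

\begin{lemma}\label{lem:XP}
If $f$ and $X^*f$ belong to $H^{n+1}_+$, then $P_uf\in\Dom(X^*)$ and
\[
[X^*,P_u]f=-(n+1)L^nf .
\]
\end{lemma}

\begin{proof}
Apply \eqref{XL} successively to $f,Lf,\dots,L^nf$. This is allowed because,
inductively, $L^kf$ and $X^*L^kf$ belong to $H^{n+1-k}_+$. We obtain
\[
[X^*,iL^{n+1}]f=-(n+1)L^nf-i\sum_{k=0}^n\ell(L^kf)\,e_{n+1-k}.
\]
By \eqref{XT}, $X^*$ commutes with every $T_{\bar e_k}$, and
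\[
[X^*,B_u]f=i\sum_{k=0}^n\ell(T_{\bar e_k}f)\,e_{n+1-k}.
\]
The two sums cancel term by term. This is clear for $k=0$, and for $k\ge1$
we have
$2i\pi\,\ell(L^kf)=\la L^{k-1}f,e_1\ra=\la f,e_k\ra
=2i\pi\,\ell(T_{\bar e_k}f)$.
\end{proof}

\section{Proof of the explicit formula}\label{sec:formula}

To avoid differentiating $X^*$ along the flow, we use its Yosida
approximation. For $\delta>0$, set
\[
J_\delta=(1+i\delta X^*)^{-1},\qquad
X_\delta=X^*J_\delta=\frac{1-J_\delta}{i\delta}=T_{x/(1+i\delta x)} .
\]
Since
$\widehat{J_\delta f}(\xi)=\int_0^\infty e^{-\eta}\hat f(\xi+\delta\eta)\,d\eta$,
the $J_\delta$ are contractions of $H^k_+$, $k\ge0$, which tend strongly to
the identity as $\delta\to0$. As $X^*$ is closed, $X_\delta f$ converges in
$L^2$ if and only if $f\in\Dom(X^*)$, and the limit is then $X^*f$. The usual
formula for the commutator with an inverse gives
\begin{equation}\label{yos}
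[X_\delta,Q]=J_\delta[X^*,Q]J_\delta
\end{equation}
for $Q=L_u$ on $H^1_+$, and for $Q=P_u$ on $H^{n+1}_+$.

\begin{proposition}\label{prop:W}
Let $u\in C(\R,H^s_r)$ solve \eqref{hier}, let $t\in\R$, and set
$A=X^*-(n+1)tL_{u_0}^n$ on $\cD$. There is a unitary operator $W$ on $L^2_+$
such that
\begin{gather}
L_{u(t)}W=WL_{u_0},\label{WL}\\
\lim_{\delta\to0}\,(W^*X_\delta Wf-X_\delta f)=-(n+1)tL_{u_0}^nf
\quad\text{in $L^2$, for all }f\in H^n_+,\label{virial}\\
W\cD=\cD,\qquad X^*W=WA\ \text{ on }\cD,\label{WX}\\
\ell\circ W=\ell\ \text{ on }\cD,\qquad W\Pi u_0=\Pi u(t).\label{Wu0}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the operator $L_u$.} Solve $U'=B_{u(t)}U$, $U(0)=1$. Then
$U(t)$ is unitary on $L^2_+$ and is an automorphism of $H^{1/2}_+$. By
\eqref{hier} and Lemma~\ref{lem:lax}, $\partial_tL_u=[B_u,L_u]$, so
$\la L_uUf,Ug\ra$ is constant in time for $f,g\in H^{1/2}_+$. Thus $U^*L_uU$
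and $L_{u_0}$ have the same form, and are equal. Hence
\[
W(t)=U(t)e^{itL_{u_0}^{n+1}}
\]
satisfies \eqref{WL}. It follows that $W(t)$ is an automorphism of $H^k_+$ for
$k=0,\dots,n+1$, locally bounded in $t$, and that $\partial_tWf=P_uWf$ for
$f\in H^{n+1}_+$.

\emph{Step 2: the operator $X^*$.} For $f,g\in H^{n+1}_+$, the time
derivative of $\la X_\delta Wf,Wg\ra$ is $\la[X_\delta,P_u]Wf,Wg\ra$. By
\eqref{yos} and Lemma~\ref{lem:XP},
\[
W(t)^*X_\delta W(t)f-X_\delta f
=-(n+1)\int_0^tW(\tau)^*J_\delta L_{u(\tau)}^nJ_\delta W(\tau)f\,d\tau .
\]
This extends to $f\in H^n_+$ by density. As $\delta\to0$ the integrand stays
bounded in $L^2$ and tends to $L_{u_0}^nf$, which proves \eqref{virial}. In
particular, for $f\in H^n_+$, $X_\delta Wf$ converges if and only if
$X_\delta f$ does, and \eqref{WX} follows.

\emph{Step 3: \eqref{Wu0} follows from \eqref{WL} and \eqref{WX}.} The time
$t$ is now fixed. Since $L_{u_0}^n$ is symmetric, \eqref{im} and \eqref{WX}
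give $|\ell(Wf)|=|\ell(f)|$ on $\cD$. Two linear forms with the same kernel
are proportional. So, after multiplying $W$ by a constant of modulus one,
which does not affect \eqref{WL}--\eqref{WX}, we have $\ell\circ W=\ell$.

Take $f=-1/(x+i)$, for which $\ell(f)=1$ and $X^*f=-if$. Then $f$ and
$L_{u_0}f$ belong to $\cD$, while $Wf$ and $X^*Wf=WAf$ belong to $H^1_+$.
Using \eqref{XL} at both ends, we get
\[
iWf+\Pi u(t)=[X^*,L_{u(t)}]Wf=W[A,L_{u_0}]f=W[X^*,L_{u_0}]f=iWf+W\Pi u_0 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
If $g\in H^n_+$, then $h=W^*R_zWg$ belongs to $\cD$ and $(A-z)h=g$, by
\eqref{WX}. Since $H^n_+$ is dense and $A\subset W^*X^*W$, the closure of $A$
is $W^*X^*W$, with resolvent $W^*R_zW$. (This is the realization used in
\cite{GH}.) Now take $g=\Pi u_0$. By \eqref{Wu0} and \eqref{res},
\[
\ell(h)=\ell(Wh)=\ell\big(R_z\Pi u(t)\big)=\Pi u(t,z).\qedhere
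\]
\end{proof}

\section{Classification of traveling waves}\label{sec:tw}

In this section $L=L_{u_0}$ and $q=\Pi u_0$. We need Wu's identity
\cite{Wu}, which was freed from decay assumptions in \cite{BKV}. We include
a proof.

\begin{lemma}\label{lem:wu}
If $\phi\in H^1_+$ and $L\phi=\lambda\phi$, then
$|\la\phi,q\ra|^2=-2\pi\lambda\|\phi\|^2$.
\end{lemma}

\begin{proof}
For $\xi>0$ we have $(\xi-\lambda)\hat\phi(\xi)=\widehat{u_0\phi}(\xi)$. The
right side is continuous, and equals $\la\phi,q\ra$ at $\xi=0$. If
$\lambda=0$, then $\hat\phi\in L^2$ forces $\la\phi,q\ra=0$. Otherwise
$I_+(J_\delta\phi)\to\hat\phi(0^+)=-\la\phi,q\ra/\lambda$, so \eqref{yos} and
\eqref{XL} give
\[
0=\la[X_\delta,L]\phi,\phi\ra
=i\la J_\delta^2\phi,\phi\ra+\ell(J_\delta\phi)\la J_\delta q,\phi\ra
\longrightarrow
i\Big(\|\phi\|^2+\frac{|\la\phi,q\ra|^2}{2\pi\lambda}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
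Assume that $u_0(x-ct)$ solves \eqref{hier}.

\emph{Step 1: $q$ is an eigenfunction.} Let $g=(n+1)L^nq+cq$, and apply
Proposition~\ref{prop:W} with $t=1$. By \eqref{Wu0} and \eqref{WL},
$Wq=q(\cdot-c)$ and $Wg=g(\cdot-c)$. Since $X_\delta$ has the symbol
$x/(1+i\delta x)$,
\[
\la W^*X_\delta Wq-X_\delta q,g\ra
=\int\frac{c\,q\bar g\,dx}{(1+i\delta(x+c))(1+i\delta x)}
\longrightarrow c\la q,g\ra .
\]
By \eqref{virial} the limit also equals $-(n+1)\la L^nq,g\ra$. Subtracting,
we find $\|g\|^2=0$.

By the spectral theorem, $q$ is therefore a sum of orthogonal
eigenfunctions of $L$, whose eigenvalues are distinct real roots of
$(n+1)\lambda^n+c$. Each nonzero summand $\phi$ satisfies
$\la\phi,q\ra=\|\phi\|^2$, so its eigenvalue is negative by
Lemma~\ref{lem:wu}. There is at most one negative root. Hence
\begin{equation}\label{eig}
Lq=\lambda q,\qquad c=-(n+1)\lambda^n,\qquad \|q\|^2=-2\pi\lambda>0 .
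\end{equation}

\emph{Step 2: the profile.} Let $m=\Pi(|q|^2)$, so that $|q|^2=m+\bar m$.
The equation $Lq=\lambda q$ reads $Dq=q^2+m+\lambda q$. Therefore
\[
D|q|^2=\bar q\,Dq-q\,\overline{Dq}
=(q-\bar q)(m+\bar m)+\bar qm-q\bar m=qm-\overline{qm},
\]
and applying $\Pi$ gives $Dm=qm$. In terms of $w=m+\lambda q\in H^1_+$,
\[
Dq=q^2+w,\qquad Dw=(q+\lambda)w .
\]
These identities extend holomorphically to $\C_+$. In particular,
\[
\frac{d}{dy}\,w(iy)=\big(|\lambda|-q(iy)\big)\,w(iy),\qquad y>0 .
\]
Since $q(iy)\to0$ as $y\to\infty$, every nonzero solution of this ODE grows
exponentially. But $w(iy)\to0$, so $w\equiv0$. Thus $q'=iq^2$, which means
that $q(z)=i/(z+p)$, and $p\in\C_+$ because $q\in L^2_+$. Clearly $q$
determines $p$, and $u_0=q+\bar q=2\im p/|x+p|^2$. Finally
$\|q\|^2=\pi/\im p$, so \eqref{eig} gives $\lambda=-1/(2\im p)$ and the value
of $c$.

Conversely, for these $q$ and $\lambda$ we have $Dq=q^2$ and
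$|q|^2=-\lambda u_0$. Hence $Lq=\lambda q$, and
$\nabla E_n(u_0)=\lambda^nu_0-n\lambda^{n-1}|q|^2=(n+1)\lambda^nu_0=-cu_0$.
\end{proof}

\section{Zero dispersion limit for the BO hierarchy}\label{sec:zd}

Fix $t$, and write $q=\Pi u_0$, $T=T_{u_0}$ and $a=(-1)^n(n+1)t$, so that
$F(y)=y-au_0(y)^n$. Since $s>\frac32$, $F$ is of class $C^1$, with
$F(y)-y\to0$ and $F'(y)\to1$ at infinity. The operator $-iX^*$ is maximally
dissipative by \eqref{im} and \eqref{res}, and $aT^n$ is bounded and
selfadjoint. Hence
\[
G_z=(X^*-aT^n-z)^{-1}:L^2_+\to\Dom(X^*)
\]
exists for every $z\in\C_+$. The first proposition follows the argument of
\cite{GH}.

\begin{proposition}\label{prop:weak}
The family $u^\varepsilon(t)$ converges weakly in $L^2$ to a real function
$Z$, and $\Pi Z(z)=\ell(G_zq)$ for $z\in\C_+$.
\end{proposition}

\begin{proof}
The function $\tau\mapsto\varepsilon^{-1}u^\varepsilon(\varepsilon^{-n}\tau)$
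solves \eqref{hier}. By \eqref{Wu0}, $\|\Pi u^\varepsilon(t)\|=\|q\|$, so it
suffices to show that $\Pi u^\varepsilon(t,z)\to\ell(G_zq)$ for each $z$. By
Theorem~\ref{thm1}, $\Pi u^\varepsilon(t,z)=\ell(h_\varepsilon)$, where
$h_\varepsilon\in\cD$ solves
\[
\big(X^*-(n+1)t(\varepsilon D-T)^n-z\big)h_\varepsilon=q .
\]
By \eqref{im}, $\|h_\varepsilon\|\le\|q\|/\im z$. The symmetric operator
$(\varepsilon D-T)^n-(-T)^n$ is $O(\varepsilon)$ from $H^n_+$ to $L^2_+$,
hence by duality from $L^2_+$ to $H^{-n}_+$. Thus
$(X^*-aT^n-z)h_\varepsilon\to q$ in $H^{-n}$. Every weak limit point $h$ of
$h_\varepsilon$ therefore satisfies
$i\partial_\xi\hat h=\widehat{aT^nh}+z\hat h+\hat q$ on $(0,\infty)$, so
$h=G_zq$. Moreover $\hat h_\varepsilon$ is bounded in $H^1(0,1)$, so it
converges weakly in that space, and $\ell(h_\varepsilon)\to\ell(G_zq)$.
\end{proof}

\begin{proposition}\label{prop:trace}
For every $z\in\C_+$,
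\begin{equation}\label{cauchy}
\ell(G_zq)=\frac1{2i\pi}\int\frac{u_0(y)F'(y)}{F(y)-z}\,dy .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{XT}, $[G_z,T]f=-G_z[X^*,T]G_zf=\ell(G_zf)\,G_zq$. This operator has
rank at most one, and
\[
\Tr[G_z,T]=\ell(G_z^2q)=\partial_z\,\ell(G_zq).
\]
We compute the same trace from the symbols. The functions $r=1/(y-z)$ and
$g=1/(F-z)$ belong to $H^1(\R)$, and $(1-aru_0^n)g=r$. By \eqref{res} and
Lemma~\ref{lem:HH} in the Appendix, $(1-aR_zT^n)T_g-R_z$ is trace class.
Multiply it on the left by $1+aG_zT^n$, and use the resolvent identity
$(1+aG_zT^n)R_z=G_z$. We find that $T_g-G_z$ is trace class. Its commutator
with $T$ then has trace zero, and Lemma~\ref{lem:HH} gives
\[
\Tr[G_z,T]=\Tr[T_g,T]=\frac1{2i\pi}\int\frac{u_0'}{F-z}\,dy
=\frac1{2i\pi}\int\frac{u_0F'}{(F-z)^2}\,dy .
\]
So the two sides of \eqref{cauchy} have the same derivative in $z$. Both tend
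to zero as $z\to i\infty$: the left side because $\Pi Z\in L^2_+$, and the
right side by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\kappa_\eta(x)=\eta/(\pi(x^2+\eta^2))$ be the Poisson kernel. Twice the
real part of \eqref{cauchy} at $z=x+i\eta$ reads
\[
(\kappa_\eta*Z)(x)=\int\kappa_\eta(x-F(y))\,u_0(y)F'(y)\,dy .
\]
Integrate against $\varphi\in C_c(\R)$ and let $\eta\to0$. Since
$|\kappa_\eta*\varphi(x)|\le C/(1+x^2)$ for $\eta\le1$, dominated convergence
yields
\begin{equation}\label{weakform}
\int Z\varphi\,dx=\int\varphi(F(y))\,u_0(y)F'(y)\,dy .
\end{equation}

The critical points of $F$ form a compact set. So do its critical values,
which have measure zero by Sard's theorem. Above a component $\Omega$ of the
set of regular values, $F$ is a proper local diffeomorphism. As $\Omega$ is
an interval, $F^{-1}(\Omega)$ is a finite union of disjoint intervals, each
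mapped diffeomorphically onto $\Omega$. Let $y_0<y_1<\cdots$ be the inverse
maps. The function $F-x$ goes from $-\infty$ to $+\infty$ and changes sign
exactly at the $y_k(x)$. Hence their number is odd, and $F'(y_k)$ has the sign
$(-1)^k$. For $\varphi$ supported in $\Omega$, the change of variables
$x=F(y)$ on each interval turns \eqref{weakform} into \eqref{alt}.
\end{proof}

\section{Appendix}

The following lemma is classical \cite{HH,BS}.

\begin{lemma}\label{lem:HH}
If $f,g\in H^1(\R)$, then $T_{fg}-T_fT_g$ is trace class, and
\[
\Tr[T_f,T_g]=\frac1{2i\pi}\int fg'\,dx .
\]
\end{lemma}

\begin{proof}
We have $T_{fg}-T_fT_g=\Pi f(1-\Pi)\cdot(1-\Pi)g\Pi$. In Fourier variables,
the two factors have the kernels $\hat f(\xi-\eta)/2\pi$ and
$\hat g(\eta-\xi)/2\pi$ on $\{\eta<0<\xi\}$. These are square integrable
because $f,g\in H^{1/2}$. The product of the two Hilbert--Schmidt operators is
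trace class, and
\[
\Tr(T_{fg}-T_fT_g)=\frac1{4\pi^2}\int_0^\infty k\,\hat f(k)\hat g(-k)\,dk .
\]
Exchanging $f$ and $g$ and subtracting, we get
$\Tr[T_f,T_g]=\frac1{4\pi^2}\int_\R k\,\hat g(k)\hat f(-k)\,dk$. Plancherel's
theorem completes the proof.
\end{proof}

\end{document}
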